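\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I^+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ns}{\slashed\nabla}
\newcommand{\Ds}{\slashed\Delta}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}

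\begin{document}

\title[Arbitrary tails and Huygens solutions]{Arbitrary late-time tails and Huygens solutions for nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which late-time behaviors arise from small, smooth, compactly supported data for three nonlinear wave equations in $\RR^{1+3}$ with null condition: the odd power equation, wave maps, and timelike minimal surfaces. A small conformally regular solution in the future of a hyperboloid comes from such data if and only if it obeys one explicit pointwise bound. For the cubic equation there is no condition at all. In particular, every asymptotic expansion compatible with the bound occurs, and each equation has non-zero solutions that obey the strong Huygens principle exactly. For the defocusing cubic equation, the data of such solutions are dense in the energy space.
\end{abstract}

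\maketitle
\tableofcontents

\section{Introduction}

Let $\Box=-\del_t^2+\Delta$ on $\RR^{1+3}$ and $Q_0(f,g)=\del^\alpha f\,\del_\alpha g$. This paper concerns the equation
\begin{equation}\label{eq:wave}
\Box\phi=F[\phi],\qquad \phi:\RR^{1+3}\to\RR^n,
\end{equation}
in the following three cases.
\begin{itemize}
\item[(P)] \emph{Odd powers:} $n=1$ and $F=\pm\phi^p$, with $p\ge3$ odd.
\item[(W)] \emph{Wave maps:} $F^I=-\Gamma^I_{JK}(\phi)Q_0(\phi^J,\phi^K)$, in normal coordinates at a point of the target where the curvature vectors $R(Y,Z)Z$ span the tangent space. This holds whenever the Ricci tensor is non-degenerate there, for instance for spheres and hyperbolic spaces of dimension $n\geq2$.
\item[(M)] \emph{Timelike minimal surfaces:} $n=1$ and $F=\dfrac{Q_0(\phi,Q_0(\phi,\phi))}{2(1+Q_0(\phi,\phi))}$.
\end{itemize}
We put $p=3$ in cases (W) and (M), and we attach two more integers to each equation:
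\begin{equation}\label{eq:md}
(m,d)=(p-3,0)\ \text{ for (P)},\qquad (m,d)=(1,1)\ \text{ for (W)},\qquad (m,d)=(2,2)\ \text{ for (M)}.
\end{equation}
These equations have no quadratic terms. Hence they satisfy the null condition, and small data give global solutions \cite{Ch,Kl}.

Write $r=|x|$, $u=t-r$ and $v=t+r$. A free wave with data in the unit ball vanishes for $u\ge1$. A nonlinear wave is expected to leave a tail in this region, and much recent work computes the leading term of that tail. We ask for the set of \emph{all} tails that compactly supported data can produce.

Let $\MM=\{t\ge\sqrt{1+r^2}\}$. Call a solution $w$ on $\MM$ \emph{regular} if $\hat w=\frac12\langle u\rangle\langle v\rangle w$ extends smoothly to the closure of $\MM$ in the Einstein cylinder (see Section \ref{sec:coords}). Let $\|w\|_N$ be the $C^N$ norm of the Cauchy data of $\hat w$ on the compactified hyperboloid $\del\MM$. These data are free: any small smooth choice gives a regular solution. Christodoulou \cite{Ch} showed that small compactly supported data at $t=0$ also give regular solutions. Our main result is a converse.

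\begin{theorem}\label{thm:main}
Consider any of the equations {\rm(P)}, {\rm(W)}, {\rm(M)}. Let $N\ge6$ and let $\eps>0$ be sufficiently small. There are $N'\in\mathbb N$ and $\eps'>0$ such that, for every regular solution $w$ on $\MM$ with $\|w\|_{N'}\le\eps'$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that
\begin{equation}\label{eq:bound}
|w|\le C\,v^{-1}u^{-m-1}\qquad\text{for }u\ge1.
\end{equation}
\item[(b)] There are smooth data at $t=0$, supported in $\{r\le1\}$ and of $C^N$ norm at most $\eps$, whose solution $\phi$ satisfies $\phi=w$ on all of $\MM$.
\end{enumerate}
\end{theorem}

Taking for $w$ a solution that vanishes at late times gives the following.

\begin{theorem}\label{thm:huygens}
Each of the equations {\rm(P)}, {\rm(W)}, {\rm(M)} has non-zero smooth data, supported in $\{r\le1\}$ and arbitrarily small in any given $C^N$ norm, whose solution satisfies the strong Huygens principle:
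\[
\phi(t,x)=0\qquad\text{whenever }t\ge0\text{ and }|t-r|\ge1.
\]
\end{theorem}

\begin{remark}
Condition (a) amounts to the vanishing of finitely many conserved charges at null infinity (Lemma \ref{lem:charges}). For $\Box\phi=\pm\phi^3$ it always holds. The implication (b)$\Rightarrow$(a) is the familiar upper bound on the tail, and the new content is (a)$\Rightarrow$(b). The latter is a nonlinear effect: for $\Box\phi=0$, statement (b) forces $w=0$ for $u\ge1$.
\end{remark}

\begin{remark}
Theorem \ref{thm:huygens} shows that no lower bound on the tail, of any rate, holds for all non-zero solutions. A genericity or non-vanishing assumption is therefore unavoidable in sharp decay theorems for these equations.
\end{remark}

\begin{remark}
The parity of $p$ matters. Let $p\ge4$ be even, and let $\phi$ solve $\Box\phi=\pm\phi^p$ with data in the unit ball. For $t>1$, Kirchhoff's formula expresses $\phi(t,0)$ as a weighted integral of $\phi^p$ over a backward cone, with a weight of fixed sign (compare \cite{Jo}). If $\phi(t,0)=0$ for all $t>1$, then $\phi$ vanishes on $\{t\ge0,\ v>1\}$, and hence identically.
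\end{remark}

\subsection{Brief history and related results}

The strong Huygens principle is known to be unstable under perturbations of the wave operator, and nonlinear tails have been computed by perturbation theory and numerically; see \cite{Bi,BZ}. Rigorous asymptotics for linear waves on stationary backgrounds were tied to the Newman--Penrose charges \cite{NP} by Angelopoulos, Aretakis and Gajic \cite{AAG}.

For quasilinear equations with null condition, Dong, Ma, Ma and Yuan \cite{DMMY} proved that the solution behaves like $c\,v^{-1}u^{-1}$, with $c\neq0$ for generic data on a hyperboloid. They contrasted this with compactly supported data, for which they left the sharp rate open. That paper is the starting point of the present one.

Luk and Oh \cite{LO} developed a general theory in odd space dimensions, in which the leading term of the tail is determined by limits of higher radiation fields. Their upper bounds include $v^{-1}u^{-2}$ for wave maps. Further asymptotic results for nonlinear equations are in \cite{GK,LX,LOY}.

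These works give an upper bound for every solution, and a lower bound when a certain coefficient is non-zero. They do not determine which sequences of coefficients occur, or whether the tail can be absent. To our knowledge, Theorem \ref{thm:main} is the first description of all tails of an interacting wave equation. We also know of no earlier example as in Theorem \ref{thm:huygens} for any of the three equations.

Several ideas in the proof come from elsewhere.
\begin{itemize}
\item Cancelling a slowly varying error by the mean of a product of oscillations is the principle of convex integration; see \cite{DS}. High-frequency waves are used to remove obstructions to null gluing in \cite{CR}.
\item The oscillations are those of diffractive geometric optics with rectification \cite{JMR}. The creation of a new wave by three interacting waves is also the basis of \cite{KLU}.
\item Infinitely many layers accumulating at a hypersurface appear in the classical counterexamples to unique continuation \cite{Pl,AB}.
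\item The removal of finitely many transversal derivatives modulo conserved charges is a simple case of the linear gluing of Aretakis \cite{Ar}.
\item The final iteration uses smoothing in the manner of Nash \cite{Na}.
\end{itemize}

\subsection{A heuristic argument on the absorption of a tail}

Take $F=\phi^3$, and put $\Phi=r\phi$ and $\rho=1/r$. The equation reads
\[
2\del_u\del_\rho\Phi+\text{tangential terms}=\Phi^3 .
\]
Across a thin shell in $u$, the incoming wave $\del_\rho\Phi$ therefore changes by about $\frac12\int\Phi^3du$.

Place in the shell three outgoing high-frequency waves $z_je^{i\vartheta_j}$ with slightly different directions. Their frequencies in $u$ and in the angles can be made to cancel, so that $\vartheta_1+\vartheta_2+\vartheta_3=-k\rho$ for a prescribed $k$. Then $\Phi^3$ contains the slowly varying term $z_1z_2z_3e^{-ik\rho}$. By Fourier synthesis, an arbitrary incoming wave of size $\delta$ can be cancelled by outgoing waves of size about $\delta^{1/3}$. What remains is much smaller than $\delta$, and it can be cancelled in a second, thinner shell. After infinitely many shells of finite total width nothing is left.

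\subsection{Outline of the proof}

We work on the Einstein cylinder, where null infinity is an ordinary null hypersurface. We extend the data of $w$ beyond null infinity and solve backward in time. The aim is to choose the extension so that the solution vanishes near spatial infinity.

\emph{Part 1: Absorption in one shell.} Given a wave of size $K^{-s}$ that varies on the scale $K^{-1}$, we construct an approximate solution that cuts it off within a shell of width $2K^{-11}$. The error is $O(K^{-A})$ for any prescribed $A$. The amplitude of the added waves is a fixed fractional power of $K^{-s}$, and their frequency is at most $K^{40}$, whatever $s$ and $A$ are.

\emph{Part 2: Exact absorption.} We repeat Part 1 in adjacent shells, with $K$ replaced by $K^{100}$ each time and with $s$ increasing slowly to infinity. The data converge in $C^\infty$. Each step uses a new shell, in which the previous solution is already very small. This keeps the interaction between old and new waves negligible.

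\emph{Part 3: Conclusion.} All modifications of the data are made beyond null infinity, so the solution on $\MM$ never changes.

\subsection{Further discussions}

\subsubsection{Prescribed asymptotic expansions}

Set $y=(t,x)/(uv)$ and $\check w(y)=uv\,w(t,x)$. Timelike infinity is the point $y=0$, and the late-time expansion of $w$ is the Taylor series of $\check w$ there. If the support of the data is allowed to be large, no smallness of the tail is needed.

\begin{theorem}\label{thm:germ}
Let $w$ solve {\rm(P)}, {\rm(W)} or {\rm(M)} for large $u$. Suppose that $\check w$ is smooth up to the boundary of the cone $\{y^0\ge|\vec y\,|\}$ near $y=0$, and that $\check w=O(|y|^m)$. Then there is a global solution $\phi$ with $C_c^\infty$ data such that $\phi=w$ for all sufficiently large $u$.

In particular, let $k\ge m$ and let $P$ be an $\RR^n$-valued homogeneous polynomial of degree $k$ with $\Box P=0$. Then some solution with $C_c^\infty$ data satisfies, for large $u$,
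\[
\phi=(uv)^{-k-1}P(t,x)+O(v^{-1}u^{-k-2}).
\]
\end{theorem}

Thus \eqref{eq:bound} is sharp, and every faster integer rate is attained as well.

\subsubsection{Large data}

\begin{theorem}\label{thm:dense}
Consider the defocusing cubic equation $\Box\phi=\phi^3$. The set of $C_c^\infty$ data whose solution vanishes on $\{t\ge0,\ |t-r|\ge R\}$ for some $R$ is dense in the energy space $(\dot H^1\cap L^4)\times L^2$.
\end{theorem}

\subsubsection{Other nonlinearities}

Apart from the small data theory on the cylinder, the proof of Theorem \ref{thm:main} uses two properties of $F$. One is the order of vanishing \eqref{eq:E} at null infinity. The other is the non-degenerate resonance of Lemma \ref{lem:resonance}. We do not treat the quadratic null forms of \cite{DMMY}. For them the cubic interaction arises from two quadratic ones and can degenerate in some directions.

\subsection*{Organization of the paper}
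Section \ref{sec:conv} fixes notation. Section \ref{sec:prelim} collects standard estimates and discusses the conserved charges. Sections \ref{sec:shell} and \ref{sec:exact} carry out Parts 1 and 2. The theorems above are proved in Section \ref{sec:proofs}.

\section{Conventions and notation}\label{sec:conv}

\subsection{Coordinates and the conformal compactification}\label{sec:coords}

The Einstein cylinder is $\RR_T\times\Sp^3$, with polar coordinates $(\chi,\omega)\in[0,\pi]\times\Sp^2$ on $\Sp^3$ and wave operator $\hat\Box=-\del_T^2+\Delta_{\Sp^3}$. Minkowski space embeds in it by
\[
T=\arctan v+\arctan u,\qquad \chi=\arctan v-\arctan u,
\]
with conformal factor $\Omega=\cos T+\cos\chi=2\langle u\rangle^{-1}\langle v\rangle^{-1}$.

The half space $\{t\ge0\}$ becomes $\{T\ge0,\ T+\chi<\pi\}$, and $\del\MM$ becomes the hemisphere $\{T=\frac\pi2,\ \chi<\frac\pi2\}$. Future null infinity is $\II=\{T+\chi=\pi,\ 0<T<\pi\}$. Its endpoints are $i^0$ at $T=0$ and $i^+$ at $T=\pi$.

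For $\hat\phi=\Omega^{-1}\phi$, equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:cyl}
\hat\cE[\hat\phi]:=(\hat\Box-1)\hat\phi-\Omega^{-3}F[\Omega\hat\phi]=0 .
\end{equation}
The translations $\del_\alpha$ extend to analytic vector fields on the cylinder, tangent to $\II$ and vanishing at $i^+$. The functions $\Omega^{-1}\del_\alpha\Omega$ extend analytically too \cite{Ch}. Hence the last term of \eqref{eq:cyl} is a smooth function of the point and of $(\hat\phi,\del_\alpha\hat\phi,\del_\alpha\del_\beta\hat\phi)$, vanishing to third order at zero. For small $\hat\phi$, \eqref{eq:cyl} is thus a smooth quasilinear wave system with scalar principal part on the whole cylinder. The hypersurface $\II$ is characteristic for every solution.

We extend $u$, $\rho=1/r$ and $\Phi=r\phi$ beyond $\II$ by
\[
u=\tan\tfrac{T-\chi}{2},\qquad \rho=\frac{\Omega}{\sin\chi}=\frac{2(\cot\chi-u)}{1+u^2},\qquad \Phi=\hat\phi\sin\chi .
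\]
Then $(u,\rho,\omega)$ are coordinates on $\{0<\chi<\pi,\ |T-\chi|<\pi\}$, and $\II=\{\rho=0\}$. For $-1<a<0$ define
\[
\cR(a)=\{0\le T\le\tfrac\pi2,\ T-\chi\le2\arctan a\},\qquad
\cB=\{-\tfrac34\le u\le-\tfrac14,\ |\rho|\le4\}.
\]
The set $\cR(a)$ is a truncated cone containing $i^0$. Its base is $\{t=0,\ r\ge|a|\}\cup\{i^0\}$. Its top lies in $\{T=\frac\pi2,\ \chi>\frac\pi2\}$, strictly beyond $\II$. We have $\rho=-1/u$ at $T=0$ and $\rho=2u/(1-u^2)$ at $T=\frac\pi2$. Therefore $\cR(-\frac14)\setminus\cR(-\frac34)\subset\cB$.

\subsection{Mode decomposition and the equation near null infinity}

Let $\ns$ and $\Ds$ be the connection and the Laplacian of $\Sp^2$. Let $\Pi_{<j}$ be the projection onto spherical harmonics of degree less than $j$. We write $\Phi\sim\sum_j\Phi_j(u,\omega)\rho^j$ for the Taylor expansion at $\rho=0$.

In the coordinates $(u,\rho,\omega)$ we have $r^3\Box\phi=\cL\Phi$, where
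\[
\cL=2\del_u\del_\rho+\cD,\qquad \cD=\del_\rho\rho^2\del_\rho+\Ds,
\]
and
\begin{equation}\label{eq:Q0}
Q_0(f,g)=\rho^2\big(\del_uf\,\del_\rho g+\del_\rho f\,\del_ug+\ns f\cdot\ns g+\rho^2\del_\rho f\,\del_\rho g\big).
\end{equation}
By \eqref{eq:Q0}, $Q_0(\rho^if,\rho^jg)$ is divisible by $\rho^{i+j+1}$. In case (W) we also have $\Gamma(0)=0$. So in all three cases, with $m$ as in \eqref{eq:md},
\begin{equation}\label{eq:E}
\cE[\Phi]:=\sin^3\!\chi\;\hat\cE[\hat\phi]=\cL\Phi-\rho^m\cN[\Phi].
\end{equation}
Here $\cN$ is a smooth function of $(\rho,\omega)$ and of the $2$-jet of $\Phi$, and it vanishes to order $p$ at $\Phi=0$. Its homogeneous part of degree $p$ is denoted by $\cN_p$. Formula \eqref{eq:E} holds on both sides of $\II$.

\subsection{Basic conventions}

Constants may always depend on the equation. Cauchy data on a slice of the cylinder are pairs $D=(\hat\phi,\del_T\hat\phi)$, and $\|D\|_{C^N}$ is the sum of the $C^N(\Sp^3)$ norms of the two entries.

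\section{Analytic preliminaries}\label{sec:prelim}

\subsection{Energy estimates on the cylinder}

The next lemma is the standard small data theory on a bounded time interval; see \cite[Chapter 6]{Ho} and \cite{Ch}.

\begin{lemma}\label{lem:wp}
There is $\eps_0>0$ with the following property. Let $D$ be smooth data on a slice $T=T_0\in[0,\pi]$ with $\|D\|_{C^6}\le\eps_0$. Then \eqref{eq:cyl} has a unique smooth solution on $[0,\pi]\times\Sp^3$ with these data, and
\begin{equation}\label{eq:tame}
\|\hat\phi\|_{C^N}\le C_N\|D\|_{C^{N+3}}\qquad\text{for all }N.
\end{equation}
Let $I\subset[0,\pi]$ be an interval containing $T_0$. If $\tilde\phi\in C^\infty(I\times\Sp^3)$ has the same data and $\|\tilde\phi\|_{C^3}\le\eps_0^{1/2}$, then
\begin{equation}\label{eq:stab}
\|\hat\phi-\tilde\phi\|_{C^0(I\times\Sp^3)}\le C\|\hat\cE[\tilde\phi]\|_{C^1(I\times\Sp^3)} .
\end{equation}
\end{lemma}

Estimate \eqref{eq:tame} is the tame $H^{N+2}$ energy estimate. Estimate \eqref{eq:stab} is the $H^2$ energy estimate for the linear equation satisfied by the difference.

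We also use uniqueness in domains of dependence. Since $\II$ is characteristic, the solution on $\overline\MM$ depends only on the data on $\{T=\frac\pi2,\ \chi\le\frac\pi2\}$.

\subsection{Extension and smoothing}

\begin{lemma}\label{lem:smooth}
Let $a\in[-\frac12,-\frac14]$, $K\ge1$ and $f\in C^\infty(\cR(a))$. There is a smooth function $f_K$ on the cylinder such that, for all $j,l\ge0$,
\[
\|f_K\|_{C^j}\le C_jK^j\|f\|_{C^0(\cR(a))},\qquad
\|f-f_K\|_{C^j(\cR(a))}\le C_{j,l}K^{-l}\|f\|_{C^{j+l}(\cR(a))}.
\]
The constants do not depend on $a$ or $K$.
\end{lemma}

\begin{proof}
The sets $\cR(a)$ are diffeomorphic to the product of an interval and a ball, uniformly in $a$. Seeley's extension \cite{Se} is bounded on all the spaces $C^j$ at once. Apply it in each factor, convolve at scale $K^{-1}$ with a Schwartz kernel whose Fourier transform equals $1$ near the origin, and cut off.
\end{proof}

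\subsection{Conserved charges and decay}

The \emph{charges} of a solution are the functions $\Pi_{<j}\Phi_j$ on $\II$, for $1\le j\le m$. There are none if $m=0$.

\begin{lemma}\label{lem:charges}
For a smooth solution of \eqref{eq:cyl}, the charges are polynomials in $u$. If they all vanish for one value of $u$, they vanish for every $u$. A regular solution $w$ on $\MM$ satisfies \eqref{eq:bound} if and only if its charges vanish.
\end{lemma}

\begin{proof}
By \eqref{eq:E},
\begin{equation}\label{eq:rec}
2(j+1)\del_u\Phi_{j+1}+\big(\Ds+j(j+1)\big)\Phi_j=0,\qquad 0\le j<m .
\end{equation}
The operator $\Ds+j(j+1)$ annihilates the harmonics of degree $j$. Applying $\Pi_{<j+1}$ therefore gives a closed, strictly triangular linear system of ODEs for the charges. This proves the first two claims.

Near $i^+$ the functions $y$ are smooth coordinates, and $\check w$ is a smooth positive multiple of $\hat w$. Since $|y|\simeq u^{-1}$, the bound \eqref{eq:bound} says that $\check w=O(|y|^m)$. Write $\check w=P+O(|y|^{k+1})$ with $P$ homogeneous of degree $k$. We may assume that either $k=m$, or $k<m$ and $P\neq0$.

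The fields $\del_\alpha$ vanish at $i^+$, so the equation gives $\Box_y\check w=O(|y|^{3k})$. Hence $\Box P=0$, and $w_P=(uv)^{-1}P(y)$ is a free wave.

Next, $rw=|\vec y\,|\,\check w(y)$. From $v=u+2/\rho$ we see that $uy$ is a smooth function of $(u\rho,\omega)$. Therefore the coefficients of $\Phi=rw$ satisfy
\[
\Phi_j=u^{j-k-1}\big(c_j(\omega)+O(u^{-1})\big)\qquad\text{as }u\to\infty,
\]
where $u^{j-k-1}c_j$ are the coefficients of $rw_P$. If $k=m$, the charges tend to zero. Being polynomials, they vanish.

Suppose that $k<m$ and $P\ne0$. The $c_j$ contain only harmonics of degree at most $k$, so $\Pi_{<k+1}\Phi_{k+1}\to c_{k+1}$. It remains to see that $c_{k+1}\ne0$. For the free wave $w_P$ the recursion \eqref{eq:rec} holds for all $j$, and reads
\[
2(j+1)(j-k)c_{j+1}+\big(\Ds+j(j+1)\big)c_j=0 .
\]
If $c_{k+1}=0$, then $c_j=0$ for all $j>k$. As $rw_P$ is rational in $r$ for fixed $(u,\omega)$, it is then a polynomial in $1/r$. It also vanishes at $r=0$, so it is zero. This contradicts $P\ne0$.
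\end{proof}

\section{Absorption of a wave in a thin null shell}\label{sec:shell}

Fix a smooth function $\zeta_0$ that equals $0$ near $(-\infty,-1]$ and $1$ near $[0,\infty)$. Given $K$ and $a$, put $\zeta(u)=\zeta_0(K^{11}(u-a))$. The goal of this section is the following statement.

\begin{proposition}\label{prop:shell}
There is $s_0$ with the following property. Let $s\ge s_0$ and $A>0$, and let constants $(C_j)_{j\ge0}$ be given. Let $K$ be sufficiently large, let $a\in[-\frac12,-\frac14]$, and let $E\in C^\infty(\cB;\RR^n)$ satisfy $\|E\|_{C^j}\le C_jK^{j-s}$ for all $j$. Then there is $\Psi\in C^\infty(\cB;\RR^n)$ such that
\begin{gather}
\Psi=E\ \text{ for }u\ge a,\qquad \Psi=0\ \text{ for }u\le a-2K^{-11},\label{eq:sh1}\\
\|\Psi\|_{C^j}\lesssim_j K^{40j-s/(2p)}\quad\text{for all }j,\label{eq:sh2}\\
\big\|\cE[\Psi]-\zeta\,\cE[E]-Z\big\|_{C^1}\lesssim K^{-A},\qquad
Z:=2\zeta'\sum_{j=1}^mj\rho^{j-1}\Pi_{<j}E_j.\label{eq:sh3}
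\end{gather}
The implicit constants and the lower bound on $K$ depend only on $s$, $A$ and $(C_j)$.
\end{proposition}

The term $Z$ records the charges of $E$, which cannot be absorbed. Throughout the section, functions depend on $(K,a,E)$ and constants do not. We put
\[
\tau=\frac{s}{2p},\qquad \lambda=K^{20},\qquad \Res[\Psi]=\cE[\Psi]-\zeta\,\cE[E]-Z,
\]
and take $s_0$ so large that $\tau\ge200p$.

For functions obeying \eqref{eq:sh2}, replacing $\cN$ by a Taylor polynomial of high enough degree changes $\Res$ by $O(K^{-A})$ in $C^1$. The required degree depends only on $A$. \emph{We may therefore assume that $\cN$ is a polynomial in the $2$-jet of $\Phi$.}

\subsection{Slow and oscillatory functions}

A function $f$ on $\cB$ is \emph{slow of order $\sigma$}, written $f\in\cS^\sigma$, if for some $\gamma\in[1,2)$
\begin{equation}\label{eq:slow}
|\del_u^i\del_\rho^j\ns^lf|\le C_{ijl}\,K^{-\sigma+13i+\gamma(j+l)}\qquad\text{for all }i,j,l .
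\end{equation}
Thus $E\in\cS^s$ and $\zeta\in\cS^0$. Put $\del_\rho^{-1}=\int_0^\rho$ and $\del_u^{-1}=\int_{-3/4}^u$. The following rules are immediate:
\begin{equation}\label{eq:rules}
\begin{gathered}
\cD:\rho^j\cS^\sigma\to\rho^j\cS^{\sigma-4},\qquad
\del_\rho^{-1}:\rho^j\cS^\sigma\to\rho^{j+1}\cS^\sigma,\\
\del_u^{-1}f\in\cS^{\sigma+11}\quad\text{if $f\in\cS^\sigma$ is supported in }\{a-2K^{-11}\le u\le a\}.
\end{gathered}
\end{equation}

The sphere is covered by the interiors of the two bands $U_\iota=\{|\omega^\iota|\le\frac9{10}\}$, $\iota=1,2$. On $U_\iota$ the function $\theta=\arccos\omega^\iota$ is smooth, and $|\ns\theta|=1$.

A \emph{cell} is a set $J\times[-4,4]\times U_\iota$, where $J$ is an interval in $u$, together with a number $\kappa$ such that $1\lesssim\kappa\lesssim K^\gamma$ for some $\gamma<2$. Different cells always have disjoint intervals $J$. On a cell we put
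\[
\mu=\lambda^2/\kappa,\qquad\text{so that}\qquad K^{38}\lesssim\mu\lesssim K^{40},
\]
and we define the phases
\[
\varphi_{\alpha\beta}=\alpha\mu u+\beta\lambda\theta,\qquad(\alpha,\beta)\in\mathbb Z^2.
\]

A function is \emph{oscillatory of order $\sigma$}, written $f\in\cO^\sigma$, if it vanishes outside the cells and on each cell is a sum $\sum f_{\alpha\beta}e^{i\varphi_{\alpha\beta}}$. The sum runs over a finite subset of $\mathbb Z^2\setminus\{0\}$ independent of $K$. The amplitudes $f_{\alpha\beta}\in\cS^\sigma$ are supported in the cell, with bounds uniform over the cells.

Let $\cA^\sigma=\cS^\sigma\oplus\cO^\sigma$. We regard the splitting into slow and oscillatory parts as part of the data, and we multiply as for trigonometric polynomials. Then $\cA^\sigma\cA^{\sigma'}\subset\cA^{\sigma+\sigma'}$, and each derivative maps $\cA^\sigma$ to $\cA^{\sigma-40}$. In particular, elements of $\cA^\tau$ obey \eqref{eq:sh2}. Since $\cN$ has no linear part,
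\begin{equation}\label{eq:nl}
\cN[\Psi+B]-\cN[\Psi]\in\cA^{\sigma+\tau-160}\qquad\text{if }\Psi\in\cA^\tau,\ B\in\cA^\sigma,\ \sigma\ge\tau .
\end{equation}

Oscillatory errors can be removed without changing supports in $(u,\omega)$.

\begin{lemma}\label{lem:osc}
For $f\in\cO^\sigma$ there is $B\in\cO^{\sigma+38}$, with the same phases, such that $\cL B-f\in\cO^{\sigma+16}$. If $f$ is real, so is $B$.
\end{lemma}

\begin{proof}
For an amplitude $b$ we compute
\begin{equation}\label{eq:conj}
e^{-i\varphi_{\alpha\beta}}\cL\big(be^{i\varphi_{\alpha\beta}}\big)
=\mu\big(2i\alpha\del_\rho-\beta^2\kappa\big)b+\Big[i\beta\lambda\big(2\ns\theta\cdot\ns+\Ds\theta\big)+\cL\Big]b .
\end{equation}
The operator in square brackets lowers the order by at most $22$. The first term on the right equals $f_{\alpha\beta}$ if we take
\[
b=\frac{1}{2i\alpha\mu}\,e^{-i\beta^2\kappa\rho/2\alpha}\,\del_\rho^{-1}\big(e^{i\beta^2\kappa\rho/2\alpha}f_{\alpha\beta}\big)\quad(\alpha\ne0),
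\qquad
b=-\frac{f_{0\beta}}{\beta^2\lambda^2}\quad(\alpha=0).
\]
In both cases $b\in\cS^{\sigma+38}$.
\end{proof}

\subsection{The resonant interaction}

Define integers
\[
\alpha_j=(p+1)^{j-1}\ \ (1\le j<p),\qquad \alpha_p=-\sum_{j<p}\alpha_j,\qquad (\beta_1,\dots,\beta_p)=(1,-1,0,\dots,0).
\]
On a cell put
\begin{equation}\label{eq:theta}
\vartheta_j=\varphi_{\alpha_j\beta_j}-\frac{\beta_j^2\kappa}{2\alpha_j}\,\rho .
\qquad\text{Then}\qquad
\sum_{j=1}^p\vartheta_j=-k\rho,\qquad k:=\frac{p+2}{2(p+1)}\,\kappa .
\end{equation}

Let $z_j=z_j(u,\omega)\in\cS^{\tau_j}$ be complex scalars supported in the cell, and let $e_1,\dots,e_p\in\RR^n$. We consider waves
\begin{equation}\label{eq:W}
W=\sum_{j=1}^p2\Re\big[(z_je_j+z_j')\,e^{i\vartheta_j}\big],\qquad z_j'\in\cS^{\tau_j+16},
\end{equation}
where $z_j'$ is also supported in the cell.

The first term on the right of \eqref{eq:conj} vanishes for $z_je^{i\vartheta_j}$, so $\cL(z_je^{i\vartheta_j})\in\cO^{\tau_j-22}$. By repeated use of Lemma \ref{lem:osc}, we can choose the $z_j'$ so that $\cL W\in\cO^\sigma$, for any prescribed $\sigma$.

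\begin{lemma}\label{lem:resonance}
There is a basis of $\RR^n$ such that, for each vector $e$ of this basis, $e_1,\dots,e_p$ can be chosen with the following property. For every $W$ as in \eqref{eq:W}, the slow part of $\cN_p[W]$ equals
\begin{equation}\label{eq:mean}
2\Re\Big[(i\mu)^d\,z_1\cdots z_p\;\del_\rho^d\big(\rho^de^{-ik\rho}\big)\Big]\,e
\qquad\text{modulo }\ \cS^{\tau_1+\dots+\tau_p-40d+8}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the resonant products.}
A product of $p$ factors $e^{\pm i\vartheta_j}$ has phase $\sum n_j\vartheta_j$, where $\sum|n_j|\le p$ and $\sum n_j\equiv p \pmod 2$. If it is slow, then $\sum n_j\alpha_j=0$, that is,
\[
\sum_{j<p}(n_j-n_p)(p+1)^{j-1}=0 .
\]
Since $|n_j-n_p|\le p$, all the $n_j$ are equal. They are not zero, because $p$ is odd. So the only slow products are those that contain each $e^{i\vartheta_j}$ exactly once, and their conjugates.

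\emph{Step 2: the leading part.}
Give $\del_u$, $\ns$ and $\del_\rho$ the weights $2$, $1$ and $0$. By \eqref{eq:Q0}, each monomial of $\cN_p$ has weight at most $2d$ and contains at most four factors $\del_\rho$. Its contribution to the slow part thus has order at least $\sum\tau_j-40d-8$.

We gain at least $16$ more orders in each of the following cases:
\begin{itemize}
\item the weight of the monomial is less than $2d$;
\item some $z_j'$ is involved;
\item some $\del_u$ or $\ns$ falls on anything other than an exponential.
\end{itemize}
Modulo the error in \eqref{eq:mean}, we may therefore treat the $z_j$ and $\ns\theta$ as constants. We may also replace $Q_0(f,g)$ by $\rho^2\langle df,dg\rangle$, where $\langle\cdot,\cdot\rangle$ is the inverse of the flat metric $2\,du\,d\rho+d\theta^2$. For this metric,
\[
\langle d\vartheta_j,d\vartheta_j\rangle=0,\qquad \langle d\rho,d\vartheta_j\rangle=\alpha_j\mu,\qquad \langle d\rho,d\rho\rangle=0 .
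\]

\emph{Step 3: the three equations.}
In case (P) we take $e_j=1$ and obtain \eqref{eq:mean} with $e=\pm p!$.

In the other cases $p=3$. Put $\phi_j=\rho e^{i\vartheta_j}$ and $G=e^{-ik\rho}$, and let a prime denote $\del_\rho$. By \eqref{eq:theta}, $d\vartheta_2+d\vartheta_3=-d\vartheta_1-k\,d\rho$. Taking the square gives $\langle d\vartheta_2,d\vartheta_3\rangle=k\alpha_1\mu$. Hence
\begin{equation}\label{eq:Q23}
\rho^2\langle d\phi_2,d\phi_3\rangle
=\rho^2e^{i(\vartheta_2+\vartheta_3)}\big(-\rho^2k\alpha_1\mu-i\rho\alpha_1\mu\big)
=-i\alpha_1\mu\,\rho^3e^{-i\vartheta_1}(\rho G)' .
\end{equation}
The same identity holds after any permutation of the indices.

In case (W), the cubic part of $F$ is $c\,R(\phi,\del^\alpha\phi)\del_\alpha\phi$. Here $c=\pm\frac23$, depending on the sign convention for $R$. By \eqref{eq:Q23}, the coefficient of $z_1z_2z_3$ in $\rho^{-4}F$ is
\[
-ic\mu\,(\rho G)'\sum_{\pi\in S_3}\alpha_{\pi(1)}R(e_{\pi(1)},e_{\pi(2)})e_{\pi(3)} .
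\]
Take $e_1=Y$ and $e_2=e_3=Z$. The sum is then $(2\alpha_1-\alpha_2-\alpha_3)R(Y,Z)Z=3R(Y,Z)Z$. By assumption these vectors span $\RR^n$.

In case (M), for any function $b(\rho)$,
\[
\rho^2\big\langle d\phi_1,d\big(\rho^3b\,e^{-i\vartheta_1}\big)\big\rangle
=i\alpha_1\mu\,\rho^2\big(\rho(\rho^3b)'-\rho^3b\big)=i\alpha_1\mu\,\rho^4(\rho^2b)' .
\]
Insert $b=-i\alpha_1\mu(\rho G)'$ from \eqref{eq:Q23}, and use $(\rho^2(\rho G)')'=\rho(\rho^2G)''$. The result is $\alpha_1^2\mu^2\rho^5(\rho^2G)''$. Summing over permutations, we obtain \eqref{eq:mean} with $e_j=1$ and $e=-(\alpha_1^2+\alpha_2^2+\alpha_3^2)\ne0$.
\end{proof}

\subsection{Reduction of the residual}

Put $a_i=a-(2-2^{-i})K^{-11}$ for $i\ge0$. We say that a real function $\Psi\in\cA^\tau$ is an \emph{approximation of type $(\sigma,i)$} if
\[
\Res[\Psi]\in\rho^m\cS^\sigma\oplus\cO^\sigma
\]
and the following support condition holds: all cells, and the supports of the slow parts of $\Psi-\zeta E$ and $\Res[\Psi]$, lie in $\{a_i\le u\le a\}$.

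\begin{lemma}\label{lem:step}
Let $\sigma\ge\frac34s$. If there is an approximation of type $(\sigma,i)$, then there is one of type $(\sigma+1,i+1)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the given approximation, and let $\rho^mR$ be the slow part of its residual.

\emph{Step 1: decomposition of the slow part.}
By \eqref{eq:rules}, $\bar R(\rho,\omega)=\int R\,du$ belongs to $\cS^{\sigma+11}$. Put $g=\rho^{-d}\del_\rho^{-d}\bar R$. Then $g\in\cS^{\sigma+11}$ by \eqref{eq:rules}, and $\del_\rho^d(\rho^dg)=\bar R$.

Use the basis of Lemma \ref{lem:resonance} and a partition of unity on $\Sp^2$ to write $g=\sum_{e,\iota}g_{e\iota}\,e$. Each scalar $g_{e\iota}$ is supported in a fixed compact subset of the interior of $U_\iota$. Let $\psi_\iota(\omega)$ be a cutoff supported in $U_\iota$ and equal to $1$ on that subset.

Extend $g_{e\iota}$ in $\rho$ by Seeley's operator to a function supported in $(-5,5)$. Then extend it to $\RR$ so that it changes sign under $\rho\mapsto\rho+10$. This gives a Fourier series without constant term,
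\[
g_{e\iota}=\sum_{k\in\frac{\pi}{10}\{1,3,5,\dots\}}2\Re\big[c_{e\iota k}(\omega)e^{-ik\rho}\big].
\]
If $\gamma<2$ is an exponent for $g$ in \eqref{eq:slow}, then integration by parts gives
\[
|\ns^lc_{e\iota k}|\lesssim_{l,j}K^{-\sigma-11+\gamma l}(K^\gamma/k)^j\qquad\text{for all }l,j .
\]
Fix $\gamma'\in(\gamma,2)$. The sum of the terms with $k>K^{\gamma'}$ is slow of every order. There remain $O(K^2)$ triples $(e,\iota,k)$ with $k\le K^{\gamma'}$.

\emph{Step 2: the resonant waves.}
To each remaining triple assign an interval $J\subset(a_{i+1},a_i)$ of length $\ell\simeq K^{-13}$, in such a way that these intervals are disjoint. Together with $U_\iota$, and with $\kappa$ determined from $k$ by \eqref{eq:theta}, this defines a new cell.

Let $\xi(u)\in\cS^0$ be a bump function supported in $J$ with $\int\xi^pdu=\ell$. Put
\[
z_j=K^{-\sigma/p}\,\xi\,\psi_\iota\quad(j<p),\qquad
z_p=K^{\sigma(p-1)/p}\,\ell^{-1}(i\mu)^{-d}\,\xi\,c_{e\iota k}.
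\]
The orders of these amplitudes are $\tau_j=\sigma/p$ for $j<p$, and $\tau_p=\sigma/p-2+38d$.

Let $W$ be the sum over the new cells of the waves \eqref{eq:W}. We take the vectors $e_j$ from Lemma \ref{lem:resonance}, and choose the $z_j'$ so that $\cL W\in\cO^{\sigma}$. Then $W\in\cO^{\sigma/p-2}\subset\cO^\tau$.

The error in \eqref{eq:mean} has order $\sigma+6-2d\ge\sigma+2$. So the slow part of $\cN_p[W]$ is $M$ modulo $\cS^{\sigma+2}$, where
\[
M=\sum_{(e,\iota,k)}\ell^{-1}\xi^p\,\del_\rho^d\Big(\rho^d\,2\Re\big[c_{e\iota k}e^{-ik\rho}\big]\Big)\,e .
\]
The terms of this sum have disjoint supports, and $d\le2$. Hence $M\in\cS^{\sigma-6}$. By Step 1, $\int(R-M)\,du$ is slow of every order.

The $2$-jet of $W$ lies in $\cA^{\sigma/p-82}$. So the oscillatory part of $\cN_p[W]$ lies in $\cO^{\sigma-82p}$. The terms of $\cN[W]$ of degree greater than $p$ have order at least $(p+1)(\sigma/p-82)$. This is at least $\sigma+1$, because $\sigma/p\ge300p$.

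Finally, $\Psi$ vanishes for $u\le a_i$, so it does not interact with $W$. We conclude that
\begin{equation}\label{eq:afterW}
\Res[\Psi+W]=\Res[\Psi]+\cL W-\rho^m\cN[W]\in\rho^m(R-M)+\big(\rho^m\cS^{\sigma+1}\oplus\cO^{\sigma-82p}\big).
\end{equation}

\emph{Step 3: the slow correction.}
Let $\varpi(u)\in\cS^{-11}$ be a bump function of integral one supported in $(a_{i+1},a_i)$. Put
\[
H=R-M-\varpi\int(R-M)\,du,\qquad B=-\tfrac12\del_\rho^{-1}\del_u^{-1}(\rho^mH).
\]
Then $H\in\cS^{\sigma-6}$, and $H$ differs from $R-M$ by a slow function of every order. Since $\int H\,du=0$, the function $B$ is supported in $\{a_{i+1}\le u\le a\}$.

By \eqref{eq:rules}, $B\in\rho^{m+1}\cS^{\sigma+5}$ and
\[
\cL B+\rho^mH=\cD B\in\rho^m\cS^{\sigma+1}.
\]
Together with \eqref{eq:nl} and \eqref{eq:afterW}, this gives
\[
\Res[\Psi+W+B]\in\rho^m\cS^{\sigma+1}\oplus\cO^{\sigma-82p}.
\]

\emph{Step 4: the oscillatory corrections.}
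Suppose that the oscillatory part of the current residual has order $\sigma'$, with $\sigma-82p\le\sigma'<\sigma+1$. Subtract from the current approximation the function given by Lemma \ref{lem:osc}. Its effect through $\cL$ leaves the slow part of the residual unchanged, and raises the order of the oscillatory part to $\sigma'+16$.

By \eqref{eq:nl}, its effect through the nonlinearity lies in $\rho^m\cA^{\sigma'+38+\tau-160}$. This is contained in $\rho^m\cA^{\sigma+1}$, since $\tau\ge200p$. After finitely many repetitions, the residual lies in $\rho^m\cS^{\sigma+1}\oplus\cO^{\sigma+1}$.

All corrections are real, belong to $\cA^\tau$, and are supported in $\{a_{i+1}\le u\le a\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shell}}

We first construct an approximation of type $(\frac34s,0)$, with no cells. In this proof $C$ denotes constants that depend only on $m$. By Taylor's formula in $\rho$,
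\[
\cL(\zeta E)-\zeta\cL E=2\zeta'\del_\rho E\in Z+\sum_{j=0}^{m-1}f_j\rho^j+\rho^m\cS^{s-C},
\]
where $f_j=2(j+1)\zeta'(1-\Pi_{<j+1})E_{j+1}$.

The function $f_j$ contains only harmonics of degree greater than $j$. On these harmonics $\Ds+j(j+1)$ is invertible, and its inverse is bounded on each space $C^l(\Sp^2)$. Put $B_m=0$, and define for $j=m-1,\dots,0$
\[
B_j=-\big(\Ds+j(j+1)\big)^{-1}\big(f_j+2(j+1)\del_uB_{j+1}\big).
\]
By induction, $B_j$ also contains only harmonics of degree greater than $j$, so this is well defined.

The function $B=\sum_{j<m}B_j\rho^j$ lies in $\cS^{s-C}$ and is supported in $\{a_0\le u\le a\}$. It satisfies $\cL B=-\sum_{j<m}f_j\rho^j$. Moreover, $\cN[\zeta E+B]-\zeta\cN[E]$ lies in $\cS^s$ when $s_0$ is large, and it is supported in the same set. Hence $\Res[\zeta E+B]\in\rho^m\cS^{s-C}$. For large $s_0$, the function $\zeta E+B$ is thus an approximation of type $(\frac34s,0)$.

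Now apply Lemma \ref{lem:step} until $\sigma\ge A+40$. The number of applications depends only on $s$ and $A$. The resulting $\Psi\in\cA^\tau$ satisfies \eqref{eq:sh1}, \eqref{eq:sh2} and \eqref{eq:sh3}.\qed

\section{Exact absorption}\label{sec:exact}

In this section all data are posed at $T=\frac\pi2$. The charges of data $D$ are those of its solution. By Lemma \ref{lem:charges}, their vanishing can be checked at $u=0$. It therefore depends only on $D$ near the equator $\chi=\frac\pi2$.

\begin{proposition}\label{prop:exact}
For every $N\ge6$ and $\eps\in(0,\eps_0]$ there are $N'$ and $\eps'>0$ with the following property. Let $D$ be smooth data with vanishing charges and $\|D\|_{C^{N'}}\le\eps'$. Then there are smooth data $D_\infty$ such that:
\begin{enumerate}
\item[(i)] $\|D_\infty\|_{C^N}\le\eps$;
\item[(ii)] $D_\infty=D$ outside the top of $\cR(-\frac14)$;
\item[(iii)] the solution with data $D_\infty$ vanishes on $\cR(-\frac12)$.
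\end{enumerate}
\end{proposition}

\subsection{One step of the iteration}

We enlarge $s_0$ so that $s_0\ge600p$.

\begin{lemma}\label{lem:iter}
For each integer $s\ge s_0$ there are $N(s)\ge10$ and $K(s)$ with the following property. Let $K\ge K(s)$ and $a\in[-\frac12,-\frac14]$, and put $a'=a-2K^{-11}$. Let $D$ be smooth data with vanishing charges and $\|D\|_{C^6}\le\eps_0/2$. Suppose that $D$ and its solution $\hat\phi$ satisfy
\begin{equation}\label{eq:hyp}
\|\hat\phi\|_{C^0(\cR(a))}\le K^{-s},\qquad \|D\|_{C^{N(s)}}\le K^{N(s)/2}.
\end{equation}
Then there are smooth data $D'$, equal to $D$ outside the top of $\cR(a)$, with solution $\hat\phi'$, such that
\begin{gather}
\|D'-D\|_{C^j}\le C(s,j)\,K^{40(j+1)-s/(2p)}\quad\text{for all }j,\label{eq:inc}\\
\|\hat\phi'\|_{C^0(\cR(a'))}\le K^{-100(s+1)} .\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
Put $A=100(s+1)+1$ and $N(s)=2(A+m+28)$. Let $\hat E=\hat\phi_K$ be given by Lemma \ref{lem:smooth} on $\cR(a)$. By \eqref{eq:hyp} and \eqref{eq:tame}, we have $\|\hat E\|_{C^j}\le C_jK^{j-s}$ and
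\begin{equation}\label{eq:trunc}
\|\hat\phi-\hat E\|_{C^{m+3}(\cR(a))}\lesssim K^{m+6-N(s)}\|\hat\phi\|_{C^{N(s)-3}}\lesssim K^{-A-22}.
\end{equation}

Apply Proposition \ref{prop:shell} to $E=\hat E\sin\chi$. Define $h$ on $[0,\frac\pi2]\times\Sp^3$ by
\[
h=0\ \text{ outside }\cR(a),\qquad h=\frac{\Psi}{\sin\chi}-\hat E\ \text{ on }\cR(a)\cap\cB,\qquad h=-\hat E\ \text{ on }\cR(a').
\]
By \eqref{eq:sh1} these definitions are consistent, and $h$ is smooth. By \eqref{eq:sh2}, $\|h\|_{C^j}\lesssim_j K^{40j-s/(2p)}$.

Let $D'$ be the data of $\hat\phi+h$. Then \eqref{eq:inc} holds. For large $K$ we also have $\|D'\|_{C^6}\le\eps_0$ and $\|\hat\phi+h\|_{C^3}\le\eps_0^{1/2}$.

We claim that $\hat\cE[\hat\phi+h]=O(K^{-A})$ in $C^1$. Outside $\cR(a)$ it vanishes. On $\cR(a)$, \eqref{eq:trunc} allows us to replace $\hat\phi+h$ by $\hat E+h$. The latter is zero on $\cR(a')$ and equals $\Psi/\sin\chi$ on the shell $\cR(a)\setminus\cR(a')$.

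By \eqref{eq:sh3}, it remains to bound $\zeta\cE[E]$ and $Z$ on the shell. The function $\hat\phi$ solves the equation and has vanishing charges. Hence, by \eqref{eq:trunc}, both $\cE[E]$ and $\Pi_{<j}E_j$ are $O(K^{-A-22})$ in $C^1$ there. Since $\|\zeta\|_{C^2}\lesssim K^{22}$, the claim follows.

Now \eqref{eq:stab} gives $\hat\phi'=\hat\phi+h+O(K^{-A})$. On $\cR(a')$ we have $\hat\phi+h=\hat\phi-\hat E=O(K^{-A})$. This proves \eqref{eq:gain} for $K\ge K(s)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}

Enlarge $K(s)$ so that $K(s)\ge C(s,j)$ for $j\le s$ and for $j=N(s)$. For $K\ge K(s)$, \eqref{eq:inc} then gives
\begin{equation}\label{eq:small}
\|D'-D\|_{C^j}\le K^{-1}\qquad\text{whenever }s\ge2p(40j+42).
\end{equation}
Since $N(s)\geq10$, it also gives
\begin{equation}\label{eq:high}
\|D'\|_{C^{N(s)}}\le K^{N(s)/2}+K^{40N(s)+41}\le(K^{100})^{N(s)/2}.
\end{equation}

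Choose an integer $s_1\ge\max\{s_0,\,2p(40N+42)\}$. Put $K_{n+1}=K_n^{100}$, where $K_1\ge K(s_1)$ is so large that $\sum_nK_n^{-1}\le\min\{\eps/4,\,1/8\}$. Put
\[
b_1=-\tfrac14,\qquad b_{n+1}=b_n-2K_n^{-11},
\]
so that $b_n\ge-\frac12$ for all $n$. Take $N'=\max\{N,N(s_1)\}$. By \eqref{eq:tame}, we can choose $\eps'\le\eps/4$ so small that $D_1=D$ satisfies \eqref{eq:hyp} with $(K,a,s)=(K_1,b_1,s_1)$.

Given $D_n$ and $s_n$, let $D_{n+1}$ be given by Lemma \ref{lem:iter} with $(K,a,s)=(K_n,b_n,s_n)$. Set $s_{n+1}=s_n+1$ if
\begin{equation}\label{eq:switch}
K_{n+1}\ge K(s_n+1)\quad\text{and}\quad\|D_{n+1}\|_{C^{N(s_n+1)}}\le K_{n+1}^{N(s_n+1)/2}.
\end{equation}
Otherwise set $s_{n+1}=s_n$.

In either case the hypotheses of Lemma \ref{lem:iter} hold at the next step. The two bounds \eqref{eq:hyp} follow from \eqref{eq:gain} and from \eqref{eq:high} or \eqref{eq:switch}. The data are unchanged near the equator, so the charges still vanish. By \eqref{eq:small}, $\|D_n\|_{C^N}\le\eps/2\le\eps_0/2$ for all $n$.

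We claim that $s_n\to\infty$. Suppose instead that $s_n=s$ for all large $n$, and let $j=N(s+1)$. By \eqref{eq:inc},
\[
\|D_{n+1}\|_{C^j}\le C+C\sum_{l\le n}K_l^{40j+40}=o\big(K_n^{50j}\big)=o\big(K_{n+1}^{j/2}\big).
\]
So \eqref{eq:switch} holds for large $n$, which is a contradiction.

By \eqref{eq:small}, the sequence $D_n$ therefore converges in every space $C^j$. The limit $D_\infty$ is smooth and satisfies (i) and (ii). By Lemma \ref{lem:wp}, the solutions $\hat\phi_n$ converge to the solution with data $D_\infty$. They are bounded by $K_n^{-s_n}$ on $\cR(b_n)\supset\cR(-\frac12)$, and (iii) follows.\qed

\section{Prescription of the tail}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Assume (b). By Lemma \ref{lem:wp} with $T_0=0$, the function $\hat\phi$ extends smoothly to $[0,\pi]\times\Sp^3$. By finite speed of propagation, it vanishes near the part of $\II$ where $u<-1$. So its charges vanish, and Lemma \ref{lem:charges} gives (a).

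Assume (a). Extend the data of $\hat w$ from the closed hemisphere to smooth data $D$ on $\{T=\frac\pi2\}$, with $\|D\|_{C^{N'}}\le C\|w\|_{N'}$. The solution with data $D$ equals $\hat w$ on $\overline\MM$. By Lemma \ref{lem:charges}, its charges vanish.

Apply Proposition \ref{prop:exact} with $N+4$ in place of $N$ and a small multiple of $\eps$ in place of $\eps$. Let $\hat\phi$ be the solution with data $D_\infty$. These data agree with $D$ on the closed hemisphere, so $\phi=\Omega\hat\phi$ equals $w$ on $\MM$.

Since $\hat\phi$ vanishes on $\cR(-\frac12)$, the data of $\phi$ at $t=0$ are supported in $\{r\le\frac12\}$. By \eqref{eq:tame}, their $C^N$ norm is at most $\eps$.\qed

\subsection{Proof of Theorem \ref{thm:huygens}}

Let $G\in C_c^\infty((0,1);\RR^n)$ be non-zero. The free wave $(G(u)-G(v))/r$ is non-zero on $\MM$. Its conformal transform extends to the cylinder as
\[
\hat w_0=\frac{\tilde G(T-\chi)-\tilde G(T+\chi)}{\sin\chi},\qquad \tilde G(\cdot)=G\big(\tan(\cdot/2)\big).
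\]
The data of $\hat w_0$ at $T=\pi$ vanish for $\chi\le\frac\pi2$.

Let $\hat w$ solve \eqref{eq:cyl} with $\delta$ times these data. By finite speed of propagation, $w=0$ for $u\ge1$. By \eqref{eq:stab}, $\hat w=\delta\hat w_0+O(\delta^3)$, so $w$ is non-zero on $\MM$ for small $\delta$. By \eqref{eq:tame}, $\|w\|_{N'}=O(\delta)$.

Theorem \ref{thm:main} gives a solution $\phi$ with small data in the unit ball that equals $w$ on $\MM$. It is non-zero, and it vanishes for $u\ge1$ and for $u\le-1$.\qed

\subsection{Proof of Theorem \ref{thm:germ}}

The equation is invariant under translations and under the scaling $w\mapsto\nu^{\varsigma}w(\nu\,\cdot)$. Here $\varsigma=\frac2{p-1}$, $0$ and $-1$ in the cases (P), (W) and (M) respectively. The scaling replaces $\check w(y)$ by $\nu^{\varsigma-2}\check w(y/\nu)$. As $\nu\to\infty$, this tends to zero in $C^\infty$ on bounded parts of the cone.

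Hence $w_\nu(t,x)=\nu^\varsigma w(\nu(t+1),\nu x)$ is a regular solution on $\MM$ for large $\nu$. It satisfies \eqref{eq:bound}, and $\|w_\nu\|_{N'}\to0$. By Theorem \ref{thm:main}, it agrees on $\MM$ with a solution that has small compactly supported data. Continue this solution back to $t=-1$, and undo the translation and the scaling. We obtain a global solution with $C_c^\infty$ data at $t=0$ that equals $w$ for $u\ge2\nu$.

For the second claim, solve the conformally transformed equation near $y=0$, with the Cauchy data of $P$ on $\{y^0=0\}$. No smallness is needed, because the quasilinear terms vanish at $y=0$.

As in the proof of Lemma \ref{lem:charges}, the lowest non-zero Taylor polynomial of the solution $\check w$ solves the free wave equation. It is therefore determined by the Cauchy data. Hence $\check w=P+O(|y|^{k+1})$, and the first claim applies to $w$.\qed

\subsection{Proof of Theorem \ref{thm:dense}}

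On the cylinder the equation is $(\hat\Box-1)\hat\phi=\hat\phi^3$. It is defocusing and energy subcritical. So its flow is globally defined, preserves smoothness, and acts by homeomorphisms of $H^1(\Sp^3)\times L^2(\Sp^3)$. At $T=0$ we have $\Omega=2/(1+r^2)$, and the norm of this space dominates the Minkowskian energy norm.

It suffices to approximate given $C_c^\infty$ data. Evolve them on the cylinder to $T=\pi$, cut them off in a small ball around $i^+$, and evolve back. A point has zero capacity in three dimensions, so the cutoff changes the data arbitrarily little in $H^1\times L^2$. We obtain a smooth solution $\hat\psi$ on the cylinder that vanishes near $i^+$. Its data at $t=0$ are as close to the given data as we wish. It remains to remove their part near $i^0$.

Let $\psi_\nu=\nu\psi(\nu\,\cdot)$. The set $\cR(-\frac18)$ is compact in $\{|T|<\chi\}$, which is the Minkowskian chart centered at $i^0$. In this chart the scaling acts by $f\mapsto\nu^{-1}f(\cdot/\nu)$. Hence $\hat\psi_\nu\to0$ in $C^\infty(\cR(-\frac18))$ as $\nu\to\infty$.

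Extend the data of $\hat\psi_\nu$ from the base of $\cR(-\frac18)$ to small data on $\Sp^3$, and solve forward. This gives a small solution on the cylinder that equals $\hat\psi_\nu$ on $\cR(-\frac18)$. Apply Proposition \ref{prop:exact} to its data at $T=\frac\pi2$; there are no charges, since $m=0$. By (ii) and finite speed of propagation, the solution for $0\le T\le\frac\pi2$ changes only in $\cR(-\frac14)$.

We may therefore use the new solution on $\cR(-\frac18)$, and $\hat\psi_\nu$ on the rest of $\{t\ge0\}$. The result is a smooth solution on $\{t\ge0\}$ with compactly supported data. It equals $\psi_\nu$ for $u\ge-\frac14$, and so it vanishes for large $u$. Its data differ from those of $\psi_\nu$ by a bounded amount in the energy norm, uniformly in $\nu$.

Undoing the scaling multiplies the $\dot H^1\times L^2$ norm of this difference by $\nu^{-1/2}$, and its $L^4$ norm by $\nu^{-1/4}$. Letting $\nu\to\infty$ finishes the proof.\qed

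\end{document}
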